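\documentclass[reqno, 11pt, a4paper]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[hmargin=2.5cm, vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\bg}{\bar{g}}
\newcommand{\bx}{\bar{x}}
\newcommand{\hh}{\hat{h}}
\newcommand{\ox}{\overline{X}}
\newcommand{\oi}{\overline{I}^{\ga}_{\hh}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcq}{\mathcal{Q}}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
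\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Weyl}{Weyl}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the existence theorems\\ for the fractional Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of all the existence theorems of Kim, Musso and Wei \cite{KMW} for the fractional Yamabe problem on the conformal infinity $M$ of an asymptotically hyperbolic manifold $X$.
The non-minimal, non-umbilic and umbilic cases follow from one energy expansion and one correction of the bubble, built from Riesz transforms.
The sign of the energy is found without evaluating any moment of the bubble.
When $X$ is Poincar\'e-Einstein, we use a test function of Wang and Zhou \cite{WZ} and bound its energy by an integration by parts in one variable.
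Neither a positive mass theorem nor local conformal flatness is required.
\end{abstract}

\section{Introduction and the Main Results}
Let $\ox$ be a compact connected $(n+1)$-manifold with interior $X$ and boundary $M$.
A metric $g^+$ on $X$ is {\it asymptotically hyperbolic} if, for a defining function $\rho$ of $M$, the metric $\bg = \rho^2 g^+$ extends to a smooth metric on $\ox$ and $|d\rho|_{\bg} = 1$ on $M$.
It is {\it Poincar\'e-Einstein} if moreover $\Ric[g^+] = -ng^+$.
The conformal class of $\hh = \bg|_M$ is the {\it conformal infinity}.
Each representative $\hh$ has a {\it geodesic} defining function, for which $\bg = d\rho^2 + h(\rho)$ near $M$ and $h(0) = \hh$, and $\rho$ will always be of this kind.
The second fundamental form and the mean curvature of $M$ are $\pi = -h'(0)/2$ and $H = \tr_{\hh}\pi/n$.
We call $M$ {\it umbilic} if $\pi = H\hh$ everywhere.

Fix $\ga \in (0,1)$ with $n > 2\ga$, and put
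\[a = \frac{n-2\ga}{2}, \qquad \lambda = a(n-a) = \frac{n^2}{4} - \ga^2.\]
Let $P^{\ga}_{\hh}$ be the fractional conformal Laplacian of Graham-Zworski \cite{GZ}.
The {\it $\ga$-Yamabe problem}, posed by Gonz\'alez-Qing \cite{GQ}, asks for a constant $c$ and a positive solution of
\begin{equation}\label{eq_yamabe}
P^{\ga}_{\hh} u = c\, u^{\frac{n+2\ga}{n-2\ga}} \quad \text{on } M.
\end{equation}
The associated conformal invariant $\Lambda^{\ga}(M,[\hh])$ is the infimum of $\int_M u P^{\ga}_{\hh} u\, dv_{\hh}$ over smooth $u > 0$ with $\int_M u^{n/a} dv_{\hh} = 1$.
We write $\Lambda^{\ga}(\ms^n)$ for its value when $X$ is hyperbolic space.

\medskip
For $\ga = 1$, equation \eqref{eq_yamabe} becomes the classical Yamabe equation, for which we refer to Lee-Parker \cite{LP}.
For $\ga = 1/2$ it is close to the boundary Yamabe problem of Escobar \cite{Es}, where Marques \cite{Ma} and Almaraz \cite{Al} reached low dimensions by adding a correction to the standard test function.
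The first existence results for general $\ga \in (0,1)$ are those of Gonz\'alez-Qing \cite{GQ} and Gonz\'alez-Wang \cite{GW}.
Kim, Musso and Wei \cite{KMW} extended them in three main theorems.
The first two rest on expansions of $\bg$ up to fourth order in terms of curvature, and on about twenty integrals of the bubble computed with Bessel functions.
The third concerns Poincar\'e-Einstein manifolds whose boundary is locally conformally flat or two-dimensional, and it assumes a positive mass conjecture for the Green's function.

Afterwards, Kim \cite{Ki} treated the borderline dimensions for $\ga = 1/2$, and Mayer-Ndiaye \cite{MN} avoided the positive mass conjecture by the topological method of Bahri and Coron.
Following work of Dutta-Javaheri \cite{DJ} and Li-Qing-Shi \cite{LQS} on the classical Yamabe constant, Wang-Zhou \cite{WZ} bounded $\Lambda^{\ga}(M,[\hh])$ by the volume ratio of a Poincar\'e-Einstein manifold with boundary of nonnegative Yamabe type.

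\medskip
Our starting point is the same variational criterion as in \cite{KMW}. Set
\begin{equation}\label{eq_E}
E = \rho^{a-n-1}(-\Delta_{g^+} - \lambda)\rho^a, \qquad \kappa_{\ga} = \frac{2^{2\ga-1}\Gamma(\ga)}{\Gamma(1-\ga)},
\end{equation}
and, for $U \in W^{1,2}(X,\rho^{1-2\ga})$ with nonzero trace,
\[J[U] = \int_X \left(\rho^{1-2\ga}|\nabla U|_{\bg}^2 + EU^2\right) dv_{\bg}, \qquad
\oi[U] = \frac{\kappa_{\ga}\, J[U]}{\left(\int_M |U|^{n/a} dv_{\hh}\right)^{2a/n}}.\]
The next statement combines the extension theorem of Chang-Gonz\'alez \cite{CG}, the energy inequality of Case \cite{Ca} and \cite[Theorem 1.4]{GQ}; see also \cite[Sections 2 and 3]{Ki}.

\begin{thmx}\label{thm_A}
Let $(X,g^+)$ be asymptotically hyperbolic, with $H = 0$ if $\ga \ge 1/2$, and assume that
\begin{equation}\label{eq_eig}
\lambda_1(-\Delta_{g^+}) > \frac{n^2}{4} - \ga^2.
\end{equation}
Then $\Lambda^{\ga}(M,[\hh]) = \inf \oi > -\infty$ for every representative $\hh$. The $\ga$-Yamabe problem is solvable if
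\begin{equation}\label{eq_goal}
\oi[U] < \Lambda^{\ga}(\ms^n) \quad \text{for some representative } \hh \text{ and some } U.
\end{equation}
\end{thmx}

The {\it bubble} $W(\bx,t)$ is the decaying solution of
\begin{equation}\label{eq_W}
\dv\left(t^{1-2\ga}\nabla W\right) = 0 \quad \text{in } \mr^{n+1}_+, \qquad W(\bx,0) = w(\bx) := \left(\frac{2}{1+|\bx|^2}\right)^a.
\end{equation}
It is extremal for the sharp trace inequality (see \cite{Li, CS} and \cite[Proposition 1.3]{GQ}), which means that
\begin{equation}\label{eq_sphere}
\Lambda^{\ga}(\ms^n) = \frac{\kappa_{\ga}}{|\ms^n|^{2a/n}} \int_{\mr^{n+1}_+} t^{1-2\ga}|\nabla W|^2\, d\bx\, dt, \qquad \text{where } |\ms^n| = \int_{\mr^n} w^{n/a} d\bx.
\end{equation}

The work in \cite{KMW} consists in verifying \eqref{eq_goal}, and our purpose is to do this more simply.
Apart from Theorem \ref{thm_A}, \eqref{eq_sphere} and textbook facts, we quote only the existence of conformal normal coordinates and the Bishop-Gromov theorem.

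\begin{thm}\label{thm_local}
Let $(X^{n+1},g^+)$ be asymptotically hyperbolic and $\ga \in (0,1)$. Assume one of the following.
\begin{itemize}
\setlength\itemsep{0em}
\item[(1)] $n \ge 2$, $\ga < 1/2$ and $H(y) < 0$ for some $y \in M$.
\item[(2)] $n \ge 4$, $R[g^+] + n(n+1) = o(\rho^2)$ and $M$ has a non-umbilic point $y$.
\item[(3)] $n > 3+2\ga$, $R[g^+] + n(n+1) = o(\rho^2)$, $M$ is umbilic and $R_{\rho\rho;\rho}[\bg](y) < 0$ for some $y \in M$.
\item[(4)] $n > 4+2\ga$, $R[g^+] + n(n+1) = o(\rho^4)$, $M$ is umbilic and $\Weyl[\hh](y) \ne 0$ for some $y \in M$.
\end{itemize}
Then \eqref{eq_goal} holds. Hence, under \eqref{eq_eig}, the $\ga$-Yamabe problem is solvable.
\end{thm}

\begin{rmk}
(1) In the numbering of the arXiv version of \cite{KMW}, cases (1) and (2) are Theorem 1.1.
Case (4) is Theorem 1.3 without its hypotheses on the derivatives of $R[g^+]$, which Kim \cite{Ki} already showed to be unnecessary.
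Case (3) was added in the published version.

\medskip \noindent (2) The arXiv version of \cite{KMW} prints $(n-1)^2/4$ in place of $n^2/4$ in \eqref{eq_eig}.
The threshold that belongs to the operator in \eqref{eq_E} is the one above, and the results of \cite{KMW} are restated with it in \cite[Theorem A]{Ki}.
This hypothesis enters only through Theorem \ref{thm_A}. We prove \eqref{eq_goal} without any spectral assumption.

\medskip \noindent (3) The idea of correcting the bubble is due to \cite{Ma, Al, KMW}, and writing a metric as the exponential of a trace-free tensor is familiar from Brendle \cite{Br}.
The simplification has three sources.
The scalar equation \eqref{eq_R} replaces the curvature expansions.
Our correction involves only the two integrals that already occur in the term to be corrected, and their values turn out to be irrelevant.
Finally, the one term of indefinite sign in case (4) vanishes because the bubble is radial in hyperbolic space.
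\end{rmk}

\begin{thm}\label{thm_PE}
Let $(X^{n+1},g^+)$ be Poincar\'e-Einstein, $\ga \in (0,1)$ and $n > 2\ga$.
Then \eqref{eq_goal} holds unless $X$ is hyperbolic space. Under \eqref{eq_eig}, the $\ga$-Yamabe problem is always solvable.
\end{thm}

\begin{rmk}
This contains Theorem 1.7 of \cite{KMW}, which assumes in addition the positive mass conjecture and that $M$ is locally conformally flat or $n = 2$.
For boundaries of nonnegative Yamabe type, Theorem \ref{thm_PE} follows from \cite[Theorem 1.2]{WZ}, and our test function is the one used there.
The proof in \cite{WZ} compares two compactifications, estimates their weighted scalar and mean curvatures, and uses the fine structure of the cut locus.
We replace these steps by a computation in one variable, in the spirit of Cheng's eigenvalue comparison \cite{Ch}.
\end{rmk}

Section \ref{sec_num} contains the energy expansion, the correction of the bubble, and cases (1) and (2) of Theorem \ref{thm_local}.
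Cases (3) and (4) are proved in Section \ref{sec_um}, and Theorem \ref{thm_PE} in Section \ref{sec_PE}.
The facts about $W$ that we need are established in Appendices \ref{sec_A} and \ref{sec_B}.

\bigskip \noindent \textbf{Notations.}

\medskip \noindent - Points of the open half-space $\mr^{n+1}_+$ are $x = (\bx,t)$, and $r = |\bx|$, $\omega = \bx/r$. Near $M$ we put $t = \rho$.
The subscripts $r$ and $t$ denote partial derivatives. Repeated indices are summed from $1$ to $n$.

\medskip \noindent - $\la F \ra = \int_{\mr^{n+1}_+} t^{1-2\ga} F\, dx$, and $\av(F)$ is the mean of $F$ over $\omega \in \ms^{n-1}$ with $r$ and $t$ fixed. Recall that
\begin{equation}\label{eq_av}
\av(\omega_i\omega_j) = \frac{\delta_{ij}}{n}, \qquad \av(\omega_i\omega_j\omega_k\omega_l) = \frac{\delta_{ij}\delta_{kl} + \delta_{ik}\delta_{jl} + \delta_{il}\delta_{jk}}{n(n+2)}.
\end{equation}

\noindent - $\chi: [0,\infty) \to [0,1]$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

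\medskip \noindent - An integer $m \in \{1,2,3,4\}$ is {\it admissible} if $n > m + 2\ga$ and, when $m = 1$, also $\ga < 1/2$.
Thus $m$ is admissible in case $(m)$ of Theorem \ref{thm_local}.

\section{Non-minimal and Non-umbilic Boundaries}\label{sec_num}
\subsection{Geometric Preliminaries}\label{subsec_geo}
Near $M$, define a function $\ell$ and a trace-free $\hh$-symmetric endomorphism $S$ by
\[h(t) = e^{2\ell/n}\, \hh\left(e^{-S}\,\cdot\,,\,\cdot\,\right), \qquad \text{so that} \quad dv_{\bg} = e^{\ell}\, dv_{\hh}\, dt.\]
Both are smooth and vanish at $t = 0$. Let $\ell_j$ and $S_j$ be the coefficients of $t^j$ in their Taylor series.
Then $\ell_1 = -nH$ and $S_1 = 2(\pi - H\hh)$, and \eqref{eq_E} becomes
\begin{equation}\label{eq_E2}
E = -a\, t^{-2\ga}\, \ell_t \quad \text{near } M.
\end{equation}

Put $K = \frac12 h^{-1}h'$, so that $\tr K = \ell_t$.
For $g^+$, the level sets of $t$ have metric $t^{-2}h$, unit normal $-t\pa_t$ and shape operator $K^+ = \mathrm{Id} - tK$.
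The Gauss and Riccati equations give $R[g^+] = t^2R[h] + 2t\pa_t \tr K^+ - (\tr K^+)^2 - |K^+|^2$, that is,
\begin{equation}\label{eq_R}
R[g^+] + n(n+1) = 2nt\,\ell_t - 2t^2\ell_{tt} + t^2\left(R[h(t)] - \ell_t^2 - |K|^2\right).
\end{equation}
The coefficient of $t^j$ in $2nt\,\ell_t - 2t^2\ell_{tt}$ is $2j(n+1-j)\ell_j$.
So if the left-hand side is $o(t^2)$, then for every representative $\hh$,
\begin{equation}\label{eq_l12}
\ell_1 = 0 \quad \text{and} \quad 4(n-1)\,\ell_2 = \tfrac14 |S_1|^2 - R[\hh] \quad \text{on } M.
\end{equation}
In particular $H = 0$ in cases (2)--(4), as Theorem \ref{thm_A} requires.

Let $\bx$ be normal coordinates for $\hh$ at $y$.
In cases (2)--(4) we use \cite[Theorem 5.1]{LP} to choose $\hh$ in its conformal class so that
\begin{equation}\label{eq_LP}
dv_{\hh} = (1 + O(r^5))\, d\bx, \quad \Ric[\hh](y) = 0, \quad R[\hh] = O(r^2), \quad \Delta R[\hh](y) = -\tfrac16 |\Weyl[\hh](y)|^2.
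\end{equation}
The hypotheses of cases (2) and (4) survive this choice, because $\pi - H\hh$ and the Weyl tensor are conformally covariant.
For case (3) see Subsection \ref{subsec_3}.

The energy of a function of $(r,t)$ will depend on $S$ only through $B := \hh(e^S\pa_r, \pa_r)$.

\begin{lemma}\label{lemma_B}
We have $\av(B) = 1 + \frac{1}{2n}|S_1(y)|^2 t^2 + O(|x|^3)$. If $M$ is umbilic, then
\[\av(B) = 1 + \frac{|S_2(y)|^2}{2n}\, t^4 + \frac{\delta}{n(n+2)}\, r^2t^2 + O(|x|^5), \qquad \delta := \nabla^i\nabla^j (S_2)_{ij}(y).\]
\end{lemma}
\begin{proof}
Use an $\hh$-orthonormal frame which is parallel along the geodesics from $y$.
In this frame $\pa_r$ has components $\omega$, and $S$ is a trace-free symmetric matrix whose derivatives in $\bx$ at $\bx = 0$ are its symmetrized covariant derivatives. Also
\[B = 1 + \omega \cdot S\omega + \tfrac12 |S\omega|^2 + O(|S|^3).\]
The Taylor terms of $S$ of degree zero in $\bx$ contribute nothing to $\av(\omega \cdot S\omega)$, since they are trace-free.
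Those of odd degree in $\bx$ contribute nothing by parity.
As $S = O(t)$ in general and $S = O(t^2)$ if $M$ is umbilic, both formulas follow from \eqref{eq_av}.
\end{proof}

\subsection{Energy of the Truncated Bubble}
For a small fixed $r_0 > 0$, let $U_{\ep}(x) = \chi(|x|/r_0)\, \ep^{-a} W(x/\ep)$. Define
\begin{equation}\label{eq_L}
\mcl(f) = \la f \left(|\nabla W|^2 - \frac2n W_r^2\right) - a\, \frac{f_t}{t}\, W^2 \ra, \qquad \mcf_m = \la t^{m-2}W^2 \ra, \qquad \mcg_m = \la t^m W_r^2 \ra.
\end{equation}
For admissible $m$, one integration by parts (Lemma \ref{lemma_L}) gives
\begin{equation}\label{eq_Lt}
\mcl(t^m) = -\frac{m(n-m)}{2}\, \mcf_m - \frac2n\, \mcg_m < 0.
\end{equation}

\begin{lemma}\label{lemma_exp}
Let $m$ be admissible, and assume $\ell_1 \equiv 0$ if $m \ge 2$.
Suppose that $dv_{\hh} = (1 + O(r^{m+1}))\, d\bx$, $\ell = O(|x|^m)$ and
\[\av(\ell) = f + O(|x|^{m+1}), \qquad \av(B) = 1 + b + O(|x|^{m+1}),\]
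where $f$ and $b$ are homogeneous polynomials of degree $m$. Then
\[J[U_{\ep}] = \la |\nabla W|^2 \ra + \ep^m \left(\mcl(f) + \la b\, W_r^2 \ra\right) + o(\ep^m), \qquad \int_M U_{\ep}^{n/a} dv_{\hh} = |\ms^n| + o(\ep^m).\]
\end{lemma}
\begin{proof}
By the Gauss lemma and \eqref{eq_E2}, a function $U = U(r,t)$ supported near $y$ has
\[J[U] = \int t^{1-2\ga} \left(e^{\ell}\, U_t^2 + e^{(1-2/n)\ell} B\, U_r^2 - a\, e^{\ell}\, \frac{\ell_t}{t}\, U^2\right) dv_{\hh}\, dt.\]
Multiply the three coefficients by the density of $dv_{\hh}$ and average over $\omega$. Since $B = 1 + O(|x|)$, they become
\[1 + f + O(|x|^{m+1}), \qquad 1 + \left(1 - \frac2n\right) f + b + O(|x|^{m+1}), \qquad -a\,\frac{f_t}{t} + O(|x|^{m-1}).\]
In the last one we used that $\ell_t/t$ is smooth when $m \ge 2$. For $m = 1$ its remainder is $O(|x|/t)$ instead.

Now take $U = U_{\ep}$ and substitute $x \mapsto \ep x$.
The remainders, and the effect of the cut-off in the region $\ep|x| \ge r_0$, are bounded by $C\ep^m \la \min\{1, \ep|x|\}\, D_m \ra$, where $D_m$ is the integrable function of Lemma \ref{lemma_W} (3).
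By dominated convergence this is $o(\ep^m)$.
The boundary integral is handled in the same way, because $r^m w^{n/a}$ is integrable for $m < n$.
\end{proof}

In view of \eqref{eq_sphere}, inequality \eqref{eq_goal} follows as soon as $U_{\ep}$, or another function with the same trace, has a negative coefficient of $\ep^m$ in its energy.

\subsection{Non-minimal Boundary}
\begin{proof}[Proof of Theorem \ref{thm_local} in case (1)]
Lemma \ref{lemma_exp} applies with $m = 1$, $f = -nH(y)\, t$ and $b = 0$.
The coefficient of $\ep$ is $-nH(y)\,\mcl(t)$, which is negative by \eqref{eq_Lt}.
\end{proof}

\subsection{Correction of the Bubble}
In cases (2) and (4), the leading coefficient $A$ of $S$ will contribute $|A|^2 \mcq_m\, \ep^m$ to the energy, where
\begin{equation}\label{eq_Q}
\mcq_m = \frac{\mcg_m}{2n} + \frac{m}{32(n+1-m)}\, \mcl(t^m).
\end{equation}
This number can be positive in low dimensions. The next proposition compensates for it in both cases.

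\begin{prop}\label{prop_cor}
In the setting of Lemma \ref{lemma_exp}, let $m = 2k \in \{2,4\}$ and $n \ge 4$.
Suppose that $S = t^kA + O(|x|^{k+1})$ for a constant matrix $A$.
Then there are $\Psi \in C_c^{\infty}(\mr^{n+1}_+)$ and $\mce \in \mr$ such that
\[J\left[U_{\ep} + \ep^{k-a}\Psi(\cdot/\ep)\right] = J[U_{\ep}] + \ep^m \mce + o(\ep^m) \quad \text{and} \quad \mce + |A|^2\mcq_m \le 0.\]
The inequality is strict if $A \ne 0$.
\end{prop}
\begin{proof}
If $A = 0$, take $\Psi = 0$. Assume $A \ne 0$.

\medskip \noindent \textsc{Step 1 (Expansion).}
Fix any $\Psi \in C_c^{\infty}(\mr^{n+1}_+)$.
We have $h^{ij} = \hh^{ij} + t^kA_{ij} + O(|x|^{k+1})$, and $\hh^{ij}(\ep\bx)\, \pa_iW = \pa_jW$ by the Gauss lemma.
After the substitution $x \mapsto \ep x$, the volume density is $1 + O(\ep^m)$ and the potential is $O(\ep^m)$ on the support of $\Psi$.
Since $\la \nabla W \cdot \nabla\Psi \ra = 0$ by \eqref{eq_W}, the asserted expansion holds with
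\[\mce = \mce(\Psi) := 2\la t^k A_{ij}\, \pa_iW\, \pa_j\Psi \ra + \la |\nabla\Psi|^2 \ra.\]

\noindent \textsc{Step 2 (Choice of $\Psi$).}
Define $V$ through the Fourier transform in $\bx$ by
\[\widehat{V}(\xi,t) = \frac{A_{ij}\xi_i\xi_j}{|\xi|^2}\, \widehat{W}(\xi,t).\]
The multiplier is bounded, real, even and independent of $t$.
Hence $V$ is a real solution of $\dv(t^{1-2\ga}\nabla V) = 0$, smooth for $t > 0$.
As $\tr A = 0$, \eqref{eq_av} gives
\[\mu := \av\left((A_{ij}\omega_i\omega_j)^2\right) = \frac{2|A|^2}{n(n+2)}.\]
Since $\widehat{W}$ is radial in $\xi$, Plancherel's theorem yields
\[\la t^{m-2}V^2 \ra = \mu\,\mcf_m \quad \text{and} \quad \la t^m A_{ij}\, \pa_iW\, \pa_jV \ra = \mu\,\mcg_m.\]
Let $\Psi_R = -c\, \eta_R\, t^k V$, where $c \in \mr$ and $\eta_R$ is the cut-off function \eqref{eq_eta}.
Testing the equation of $V$ with $\eta_R^2 t^m V$ gives $\la |\nabla\Psi_R|^2 \ra = c^2 \la |\nabla(\eta_R t^k)|^2\, V^2 \ra$.
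Because $|\nabla\eta_R| \le C/(Rt)$, the terms of $\mce(\Psi_R)$ containing $\nabla\eta_R$ are bounded by $C(\mcf_m + \mcg_m)/R$. Therefore
\[\lim_{R \to \infty} \mce(\Psi_R) = \mu \left(c^2k^2 \mcf_m - 2c\,\mcg_m\right).\]

\noindent \textsc{Step 3 (Choice of $c$).}
By \eqref{eq_Lt},
\[\mcq_m = \frac{\nu}{2n}\, \mcg_m - \frac{m^2(n-m)}{64(n+1-m)}\, \mcf_m, \qquad \nu := 1 - \frac{m}{8(n+1-m)} \in (0,1).\]
The choice $c = (n+2)\nu/8$ cancels $\mcg_m$ and leaves
\[\lim_{R \to \infty} \mce(\Psi_R) + |A|^2\mcq_m = \frac{m^2}{64}\, |A|^2 \mcf_m \left[\frac{n+2}{2n}\, \nu^2 - \frac{n-m}{n+1-m}\right].\]
The bracket equals $-7/192$ for $(m,n) = (2,4)$ and $-17/160$ for $(m,n) = (4,5)$.
For larger $n$ it is negative because $\frac{n+2}{2n} \le \frac{n-m}{n+1-m}$.
So $\Psi = \Psi_R$ works for $R$ large.
\end{proof}

\subsection{Non-umbilic Boundary}
\begin{proof}[Proof of Theorem \ref{thm_local} in case (2)]
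Let $A = S_1(y) \ne 0$. By \eqref{eq_l12}, \eqref{eq_LP} and Lemma \ref{lemma_B}, we may apply Lemma \ref{lemma_exp} with
\[m = 2, \qquad f = \frac{|A|^2}{16(n-1)}\, t^2, \qquad b = \frac{|A|^2}{2n}\, t^2.\]
The coefficient of $\ep^2$ is $|A|^2\mcq_2$. Proposition \ref{prop_cor} makes it negative without changing the trace.
\end{proof}

\section{Umbilic Boundaries}\label{sec_um}
In cases (3) and (4) we have $S_1 = 0$ and $\ell_1 = 0$ on $M$. Thus
\begin{equation}\label{eq_um}
h(t) = \hh + t^2 T + O(t^3), \qquad T = \frac{2\ell_2}{n}\, \hh - S_2, \qquad \ell_2 = -\frac{R[\hh]}{4(n-1)}.
\end{equation}
In particular $K = tT + O(t^2)$, and \eqref{eq_R} gives
\begin{equation}\label{eq_l3}
R[g^+] + n(n+1) = 6(n-2)\, \ell_3\, t^3 + O(t^4).
\end{equation}

\subsection{The Third Order Term}\label{subsec_3}
\begin{proof}[Proof of Theorem \ref{thm_local} in case (3)]
The Riccati equation $R_{\rho\rho}[\bg] = -\ell_{tt} - |K|^2$ shows that $R_{\rho\rho;\rho}[\bg] = -6\ell_3$ on $M$.
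So the hypothesis says that $\ell_3(y) > 0$. By \eqref{eq_l3} this does not depend on the representative, and we may assume \eqref{eq_LP}.
Then $\ell_2 = O(r^2)$, and Lemma \ref{lemma_exp} applies with $m = 3$, $f = \ell_3(y)\, t^3$ and $b = 0$.
The coefficient of $\ep^3$ is negative by \eqref{eq_Lt}.
\end{proof}

\subsection{The Fourth Order Term}
\begin{proof}[Proof of Theorem \ref{thm_local} in case (4)]
Now $\ell_3 = 0$ on $M$ by \eqref{eq_l3}. Put $A = S_2(y)$. From \eqref{eq_LP} and \eqref{eq_um} we get $\ell_2 = O(r^2)$ and
\[\av(\ell_2) = \alpha r^2 + O(r^3), \qquad \alpha := \frac{\Delta\ell_2(y)}{2n} = \frac{|\Weyl[\hh](y)|^2}{48n(n-1)} > 0.\]
The linearization of the scalar curvature at $\hh$ in the direction $T$ is $\nabla^i\nabla^jT_{ij} - \Delta \tr T - \Ric^{ij}T_{ij}$.
At $y$ this equals $-\delta - 4(n-1)\alpha$, with $\delta$ as in Lemma \ref{lemma_B}.
The coefficient of $t^4$ in \eqref{eq_R} at $y$ therefore gives
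\[8(n-3)\, \ell_4(y) = |A|^2 + \delta + 4(n-1)\alpha.\]
Apply Lemma \ref{lemma_exp} with
\[m = 4, \qquad f = \alpha r^2t^2 + \ell_4(y)\, t^4, \qquad b = \frac{|A|^2}{2n}\, t^4 + \frac{\delta}{n(n+2)}\, r^2t^2.\]
The coefficient of $\ep^4$ is
\[|A|^2\mcq_4 + \delta \left[\frac{\la r^2t^2W_r^2 \ra}{n(n+2)} + \frac{\mcl(t^4)}{8(n-3)}\right] + \alpha \left[\mcl(r^2t^2) + \frac{n-1}{2(n-3)}\, \mcl(t^4)\right].\]
By Lemma \ref{lemma_id}, the first bracket is zero and the second is negative.
After the correction of Proposition \ref{prop_cor}, the whole coefficient is negative.
\end{proof}

\section{Boundaries of Poincar\'e-Einstein Manifolds}\label{sec_PE}
In this section $(X,g^+)$ is Poincar\'e-Einstein.
The coefficient of $t$ in \eqref{eq_R} gives $H = 0$, so $E = O(\rho^{1-2\ga})$ by \eqref{eq_E2}.
Fix $o \in X$ and let $d$ be the $g^+$-distance from $o$. Gradients and inner products refer to $g^+$ unless marked otherwise.

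\subsection{The Distance Function}
By the Bishop-Gromov theorem \cite{Pe}, the bound $\Ric[g^+] \ge -ng^+$ provides a non-increasing function $\theta: (0,\infty) \to [0,1]$ such that
\begin{equation}\label{eq_BG}
\int_X F(d)\, dv_{g^+} = |\ms^n| \int_0^{\infty} F(\sigma)\, \theta(\sigma) \sinh^n\sigma\, d\sigma
\end{equation}
for all bounded Borel functions $F$ of compact support.
Moreover $\theta_{\infty} := \lim_{\sigma \to \infty}\theta(\sigma)$ equals $1$ only if $X$ is hyperbolic space.

The following estimate is due to Dutta-Javaheri \cite{DJ} and Li-Qing-Shi \cite{LQS}. We include its short proof.

\begin{lemma}\label{lemma_d}
Almost everywhere, $\nabla d \cdot \nabla\log\rho = -1 + O(\rho^2)$.
The function $\beta = \rho\cosh d$ extends to a positive Lipschitz function on $(\ox,\bg)$.
\end{lemma}
\begin{proof}
Take a collar $\{\rho \le \rho_0\}$ which misses $o$ and on which $|\rho K| \le 1/2$.
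There $v = -\log\rho$ has unit gradient, and its level sets have shape operator $\mathrm{Id} - \rho K$.
Since $\{\rho \ge \rho_0\}$ is compact, $|d - v| \le C$ on $X$.

Consider a minimizing geodesic, with arclength $s$, from $o$ to a point of the open collar at which $d$ is differentiable.
Let $s_0 \le C$ be the last time at which $\rho = \rho_0$, and let $\psi = dv/ds$ for $s \ge s_0$.
Then $\psi(s_0) \ge 0$, and evaluating $\nabla^2v$ on the velocity gives
\[\psi' = \left(1 + O(e^{-s})\right)(1 - \psi^2) \ge 0.\]
Hence $\tau = (1-\psi)/(1+\psi)$ satisfies $0 \le \tau(s_0) \le 1$ and $\tau' = -2(1 + O(e^{-s}))\,\tau$, so that $1 - \psi \le 2\tau \le Ce^{-2s}$.
At the endpoint, this is the first assertion.

It follows that $|\nabla(d-v)|_{\bg}^2 = 2\rho^{-2}(1 - \nabla d \cdot \nabla v)$ is bounded in the collar.
Thus $d - v$ is Lipschitz on $\ox$, and so is $\beta = (e^{d-v} + \rho^2e^{v-d})/2 > 0$.
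\end{proof}

\subsection{Estimate of the Energy}
Let $\phi$ and $\vp$ be the profiles of the bubble from Lemma \ref{lemma_W}, and set
\[U = \rho^{-a}\phi(d) = \beta^{-a}\,\vp(\rho/\beta).\]
By Lemmas \ref{lemma_d} and \ref{lemma_W} (2), $U$ is continuous on $\ox$, equals $\beta^{-a}$ on $M$, and $|\nabla U|_{\bg} \le C(1 + \rho^{2\ga-1})$.
Hence $U \in W^{1,2}(X,\rho^{1-2\ga})$.

\begin{prop}\label{prop_PE}
We have $\theta_{\infty} > 0$ and $\oi[U] \le \theta_{\infty}^{2\ga/n}\, \Lambda^{\ga}(\ms^n)$.
\end{prop}
\begin{proof}
\textsc{Step 1 (The boundary integral).}
We compute $\lim_{R \to \infty} n\, \mathrm{vol}_{g^+}\{d < R\}/\cosh^nR$ in two ways.
By \eqref{eq_BG}, it is $\theta_{\infty}|\ms^n|$.
On the other hand, $\{d < R\} = \{\rho > \beta/\cosh R\}$, the function $\beta$ is continuous on $\ox$, and $dv_{g^+} = \rho^{-n-1}(1 + O(\rho))\, d\rho\, dv_{\hh}$ near $M$.
So the limit is also $\int_M \beta^{-n}dv_{\hh}$. Therefore
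\begin{equation}\label{eq_den}
0 < \int_M U^{n/a} dv_{\hh} = \theta_{\infty}|\ms^n|.
\end{equation}

\noindent \textsc{Step 2 (The energy).}
Let $u = \rho^aU = \phi(d)$. The product rule and \eqref{eq_E} give, almost everywhere,
\[\left(\rho^{1-2\ga}|\nabla U|_{\bg}^2 + EU^2\right) dv_{\bg} = \left(|\nabla u|^2 - \lambda u^2 - a \dv(u^2\nabla\log\rho)\right) dv_{g^+}.\]
Integrate this against the Lipschitz function $\chi_R = \int_R^{R+1} \mathbf{1}_{\{d < \sigma\}}\, d\sigma$.
The left-hand side tends to $J[U]$ as $R \to \infty$. By Lemma \ref{lemma_d}, the right-hand side equals
\[\int_X \chi_R \left(\phi'(d)^2 - \lambda\phi(d)^2\right) dv_{g^+} + a\int_{\{R < d < R+1\}} \phi(d)^2 \left(1 + O(\rho^2)\right) dv_{g^+}.\]
The error term is $O(e^{(n-2a-2)R}) = O(e^{-2(1-\ga)R})$, which tends to $0$.

Put $G = \phi\phi'\sinh^n$. By Lemma \ref{lemma_W} (1), $G(0) = 0$, $G \le 0$ and $G' = (\phi'^2 - \lambda\phi^2)\sinh^n$.
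As $\theta$ is non-increasing,
\[\int_0^{\sigma} G'\theta = G(\sigma)\theta(\sigma) - \int_0^{\sigma} G\, d\theta \le G(\sigma)\theta(\sigma) \quad \text{for almost every } \sigma.\]
Using \eqref{eq_BG} and then Lemma \ref{lemma_W} (4), we conclude that
\[J[U] \le \lim_{R \to \infty} |\ms^n| \int_R^{R+1} \theta\, \phi\, (\phi' + a\phi) \sinh^n\sigma\, d\sigma = \theta_{\infty} \la |\nabla W|^2 \ra.\]
Together with \eqref{eq_den} and \eqref{eq_sphere}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_PE}]
If $\theta_{\infty} < 1$, Proposition \ref{prop_PE} gives \eqref{eq_goal}, and Theorem \ref{thm_A} applies under \eqref{eq_eig}.
If $\theta_{\infty} = 1$, then $X$ is hyperbolic space, and the round metric on its conformal infinity solves the problem.
\end{proof}

\appendix
\section{The Bubble as a Radial Function on Hyperbolic Space}\label{sec_A}
Let $z = (1 + |x|^2)/(2t)$. This is the hyperbolic cosine of the distance from $(0,1)$ in the metric $t^{-2}|dx|^2$, and
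\begin{equation}\label{eq_z}
tz_r = r, \qquad tz_t = t - z, \qquad t^2|\nabla z|^2 = z^2 - 1.
\end{equation}
We collect some standard properties of the radial eigenfunction; compare \cite[Section 4]{WZ}.

\begin{lemma}\label{lemma_W}
There is a smooth function $\Phi$ on $[1,\infty)$ such that $W = t^{-a}\Phi(z)$.
Write $\phi(\sigma) = \Phi(\cosh\sigma)$ and $\Phi(z) = z^{-a}\vp(1/z)$. Then:
\begin{itemize}
\setlength\itemsep{0em}
\item[(1)] $\phi > 0$, $\phi' \le 0$ and $(\phi'\sinh^n)' = -\lambda\phi\sinh^n$.
\item[(2)] $\vp$ is continuous on $[0,1]$, $\vp(0) = 1$ and $|\vp'(\zeta)| \le C\zeta^{2\ga-1}$.
\item[(3)] $\la |\nabla W|^2 \ra < \infty$, and $\la D_m \ra < \infty$ for admissible $m$, where
\[D_1 = |x|\,|\nabla W|^2 + t^{-1}W^2, \qquad D_m = |x|^m|\nabla W|^2 + |x|^{m-2}W^2 \quad (m \ge 2).\]
\item[(4)] $|\ms^n|\, \phi\,(\phi' + a\phi)\sinh^n\sigma \to \la |\nabla W|^2 \ra$ as $\sigma \to \infty$.
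\end{itemize}
\end{lemma}
\begin{proof}
A function $F$ solves $\dv(t^{1-2\ga}\nabla F) = 0$ exactly when $u = t^aF$ solves $\Delta u + \lambda u = 0$ in hyperbolic space.
Averaging the solution $u = t^a$ over the geodesic spheres about $(0,1)$ gives the positive radial solution
\[\phi(\sigma) = c_1\int_{\ms^n} (\cosh\sigma - \xi_1\sinh\sigma)^{-a}\, d\xi.\]
It satisfies the equation in (1), which forces $\phi' \le 0$. Being even and analytic, it is a smooth function $\Phi$ of $\cosh\sigma$.
Since $2a < n$, the function $(1-\xi_1)^{-a}$ is integrable on $\ms^n$, and we can fix $c_1 > 0$ so that $z^a\Phi(z) \to 1$ as $z \to \infty$.

The equation reads $(z^2-1)\Phi'' + (n+1)z\Phi' + \lambda\Phi = 0$.
Its Frobenius solutions at infinity are $z^{-a}$ and $z^{-a-2\ga}$ times power series in $z^{-2}$. Hence, for some $c_0 \in \mr$,
\begin{equation}\label{eq_frob}
\vp(\zeta) = 1 - c_0\zeta^{2\ga} + O(\zeta^2), \qquad \vp'(\zeta) = -2\ga c_0\,\zeta^{2\ga-1} + O(\zeta),
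\end{equation}
which proves (2). With $q = (1+|x|^2)/2$ we have $t^{-a}\Phi(z) = q^{-a}\vp(t/q)$.
This function solves \eqref{eq_W} and decays, so it equals $W$ by the maximum principle. By (2) and \eqref{eq_z},
\[W \le Cq^{-a}, \qquad |\nabla W| \le Cq^{-a}\left(q^{-1/2} + t^{2\ga-1}q^{-2\ga}\right).\]
The integrals in (3) therefore converge on bounded sets.
The region $R < |x| < 2R$ contributes $O(R^{-2a})$ to $\la |\nabla W|^2 \ra$ and $O(R^{m-2a})$ to $\la D_m \ra$. As $m < 2a$, (3) follows.

Finally, \eqref{eq_frob} shows that $\phi\,(\phi' + a\phi)\sinh^n\sigma \to 2\ga c_0$ as $\sigma \to \infty$, and that $-t^{1-2\ga}WW_t \to 2\ga c_0\, w^{n/a}$ locally uniformly as $t \to 0$.
Integration by parts on large half-balls gives $\la |\nabla W|^2 \ra = 2\ga c_0|\ms^n|$, which is (4).
\end{proof}

\section{Integral Identities for the Bubble}\label{sec_B}
By \eqref{eq_z}, the functions
\begin{equation}\label{eq_eta}
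\eta_R = \chi\left(R^{-1}\log z\right) \in C_c^{\infty}(\mr^{n+1}_+)
\end{equation}
satisfy $|\nabla\eta_R| \le C/(Rt)$, and they tend to $1$ as $R \to \infty$.
For a vector field $Y$, put $\dv_{\ga}Y = t^{2\ga-1}\dv(t^{1-2\ga}Y)$. Testing with $\eta_R$ shows that
\begin{equation}\label{eq_div}
\la \dv_{\ga}Y \ra = 0 \quad \text{whenever} \quad \la |\dv_{\ga}Y| + |Y|/t \ra < \infty.
\end{equation}
For each field used below, $|\dv_{\ga}Y| + |Y|/t \le C(D_m + |\nabla W|^2)$, so \eqref{eq_div} applies by Lemma \ref{lemma_W} (3).

\begin{lemma}\label{lemma_L}
Let $m$ be admissible, and let $f = t^m$, or $f = r^2t^2$ with $m = 4$. Then
\[\mcl(f) = \la \frac12\left(\Delta f - (n-1)\frac{f_t}{t}\right)W^2 - \frac2n\, f\, W_r^2 \ra.\]
\end{lemma}
\begin{proof}
For $Y = fW\nabla W - \frac12W^2\nabla f$ we have $\dv_{\ga}Y = f|\nabla W|^2 - \frac12\left(\Delta f + (1-2\ga)f_t/t\right)W^2$.
Insert \eqref{eq_div} in \eqref{eq_L} and use $1 - 2\ga - 2a = 1 - n$.
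\end{proof}

\begin{lemma}\label{lemma_id}
If $n > 4 + 2\ga$, then
\[\frac{\la r^2t^2W_r^2 \ra}{n(n+2)} + \frac{\mcl(t^4)}{8(n-3)} = 0 \qquad \text{and} \qquad \mcl(r^2t^2) + \frac{n-1}{2(n-3)}\, \mcl(t^4) < 0.\]
\end{lemma}
\begin{proof}
\textsc{Step 1 (The identity).}
Applying \eqref{eq_div} to $t^2W^2\, r\pa_r$ and to the Pohozaev field $t^4\left(rW_r\nabla W - \frac12|\nabla W|^2\, r\pa_r\right)$, we obtain
\begin{equation}\label{eq_poh}
2\la t^2rWW_r \ra = -n\mcf_4 \qquad \text{and} \qquad 4\la t^3rW_rW_t \ra = \frac n2 \la t^4|\nabla W|^2 \ra - \mcg_4.
\end{equation}
By the definition \eqref{eq_L} of $\mcl$, these give
\begin{equation}\label{eq_poh2}
\la t^2rW_r\,(tW_t + aW) \ra = \frac n8\, \mcl(t^4).
\end{equation}
Next we use $W = t^{-a}\Phi(z)$. By \eqref{eq_z},
\[W_r = t^{-a-1}r\,\Phi'(z), \qquad t(z-t)W_r = -r\,(tW_t + aW),\]
and the field $Z = (z-t)\, r\pa_r + r^2\pa_t$ annihilates every function of $z$.
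Let $Y = t^3W_r^2Z$, so that $t^{1-2\ga}Y = \Phi'(z)^2\, t^{2-n}r^2Z$. Since
\[\dv\left(t^{2-n}r^2Z\right) = t^{1-n}r^2\left[(n+2)\,t(z-t) - (n-3)\,r^2\right],\]
we find
\[\dv_{\ga}Y = -(n+2)\, t^2rW_r\,(tW_t + aW) - (n-3)\, r^2t^2W_r^2.\]
The identity now follows from \eqref{eq_div} and \eqref{eq_poh2}.

\medskip \noindent \textsc{Step 2 (The inequality).}
The first formula in \eqref{eq_poh} and Young's inequality give $n\mcf_4 \le (n-2)\la r^2W^2 \ra + \mcg_4/(n-2)$.
Hence, by Lemma \ref{lemma_L} and \eqref{eq_Lt},
\[\mcl(r^2t^2) \le n\mcf_4 - (n-2)\la r^2W^2 \ra \le \frac{\mcg_4}{n-2} < \frac{(n-1)\,\mcg_4}{n(n-3)} \le -\frac{n-1}{2(n-3)}\, \mcl(t^4). \qedhere\]
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Al}
S. Almaraz, \emph{An existence theorem of conformal scalar-flat metrics on manifolds with boundary}, Pacific J. Math. \textbf{248} (2010), 1--22.

\bibitem{Br}
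S. Brendle, \emph{Blow-up phenomena for the Yamabe equation}, J. Amer. Math. Soc. \textbf{21} (2008), 951--979.

\bibitem{CS}
L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem{Ca}
J. S. Case, \emph{Some energy inequalities involving fractional GJMS operators}, arXiv:1509.08347.

\bibitem{CG}
S.-Y. A. Chang and M. d. M. Gonz\'alez, \emph{Fractional Laplacian in conformal geometry}, Adv. Math. \textbf{226} (2011), 1410--1432.

\bibitem{Ch}
S.-Y. Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. \textbf{143} (1975), 289--297.

\bibitem{DJ}
S. Dutta and M. Javaheri, \emph{Rigidity of conformally compact manifolds with the round sphere as the conformal infinity}, Adv. Math. \textbf{224} (2010), 525--538.

\bibitem{Es}
J. F. Escobar, \emph{Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary}, Ann. of Math. \textbf{136} (1992), 1--50.

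\bibitem{GQ}
M. d. M. Gonz\'alez and J. Qing, \emph{Fractional conformal Laplacians and fractional Yamabe problems}, Anal. PDE \textbf{6} (2013), 1535--1576.

\bibitem{GW}
M. d. M. Gonz\'alez and M. Wang, \emph{Further results on the fractional Yamabe problem: the umbilic case}, arXiv:1503.02862.

\bibitem{GZ}
C. R. Graham and M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. \textbf{152} (2003), 89--118.

\bibitem{Ki}
S. Kim, \emph{Conformal metrics with prescribed fractional scalar curvature on conformal infinities with positive fractional Yamabe constants}, arXiv:1707.01929.

\bibitem{KMW}
S. Kim, M. Musso and J. Wei, \emph{Existence theorems of the fractional Yamabe problem}, Anal. PDE \textbf{11} (2018), 75--113; arXiv:1603.06617.

\bibitem{LP}
J. M. Lee and T. H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

\bibitem{LQS}
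G. Li, J. Qing and Y. Shi, \emph{Gap phenomena and curvature estimates for conformally compact Einstein manifolds}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4385--4413.

\bibitem{Li}
E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. \textbf{118} (1983), 349--374.

\bibitem{Ma}
F. C. Marques, \emph{Conformal deformations to scalar-flat metrics with constant mean curvature on the boundary}, Comm. Anal. Geom. \textbf{15} (2007), 381--405.

\bibitem{MN}
M. Mayer and C. B. Ndiaye, \emph{Fractional Yamabe problem on locally flat conformal infinities of Poincar\'e-Einstein manifolds}, arXiv:1701.05919.

\bibitem{Pe}
P. Petersen, \emph{Riemannian Geometry}, third edition, Graduate Texts in Mathematics \textbf{171}, Springer, 2016.

\bibitem{WZ}
F. Wang and H. Zhou, \emph{Lower bounds for the relative volume of Poincar\'e-Einstein manifolds}, J. Geom. Anal. \textbf{36} (2026); arXiv:2112.06669 (whose numbering we follow).
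\end{thebibliography}}
\end{document}
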